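# Minimality of the homeomorphism groups of the Hilbert cube, of topological manifolds, and of their products with h‑homogeneous compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uspenskij proved that the homeomorphism group of an h‑homogeneous compact space $Z$ is minimal and topologically simple, and asked whether the homeomorphism group of the Hilbert cube is minimal. We show that it is. More generally, $\operatorname{Homeo}(Z\times M)$ is minimal whenever $M$ is a compact connected manifold modelled on $[0,1]^\kappa$ with $\kappa$ infinite, or on $\mathbb R^n$ with $n\ne3$.

## 1. Introduction

All spaces are Hausdorff, and groups of homeomorphisms carry the compact‑open topology. A topological group is *minimal* if it admits no strictly coarser Hausdorff group topology. It is *topologically simple* if it has no nontrivial proper closed normal subgroup. A nonempty compact space is *h‑homogeneous* if it is zero‑dimensional and all its nonempty clopen subsets are homeomorphic.

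### Previous results

Uspenskij [U] computed the Roelcke compactification of $\operatorname{Homeo}(Z)$ for h‑homogeneous $Z$ and deduced the following.

**Theorem U.** *If $Z$ is h‑homogeneous, then $\operatorname{Homeo}(Z)$ is minimal and topologically simple.*

Minimality for the Cantor set is due to Gamarnik [G]. For spaces of positive dimension, the best relevant results are these.

- Minimality holds for metrizable one‑manifolds (Gamarnik [G] for the interval, Gartside and Glyn [GG] in general).
- It fails for $[0,1]^n$ with $2\le n<\infty$ [G], and for all compact manifolds of dimension at least 2 with nonempty boundary (Chang and Gartside [CG]). It also fails for the Menger continua (van Mill [vM]).
- De la Nuez González [N1, N2] proved it for connected **smoothable** manifolds without boundary of dimension **different from 3 and 4**. In dimension 4 he proved the analogous statement for diffeomorphism groups.

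The paper [U] ends by asking whether $\operatorname{Homeo}([0,1]^\omega)$ is minimal. The question is repeated in [MP] and, to my knowledge, has remained open. The question for compact manifolds is Question 4.28 in [DM].

### New results

**Theorem A.** *For every infinite cardinal $\kappa$, the group $\operatorname{Homeo}([0,1]^\kappa)$ is minimal and topologically simple.*

Thus both conclusions of Theorem U hold for all infinite cubes, and Uspenskij's minimality question has a positive answer. The main point is minimality. For $\kappa=\omega$, simplicity goes back to work of Anderson and Wong.

Call $G\le\operatorname{Homeo}(M)$ *locally full* if each point of $M$ has an open neighbourhood $U$ such that $G$ contains every homeomorphism with compact support in $U$. The whole group $\operatorname{Homeo}(M)$ is an example.

**Theorem B.** *Let $M$ be locally homeomorphic to $\mathbb R^n$ with $n\ge4$, or to open subsets of $[0,1]^\kappa$ with $\kappa$ infinite. Then every locally full subgroup of $\operatorname{Homeo}(M)$ is minimal.*

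This goes beyond [N2] in three cases: all 4‑manifolds (including $S^4$ and $\mathbb R^4$), all non‑smoothable manifolds, and all manifolds modelled on infinite cubes.

**Theorem C.** *Let $Z$ be h‑homogeneous and let $M$ be a nonempty compact connected space. Then $\operatorname{Homeo}(Z\times M)$ is minimal if and only if $\operatorname{Homeo}(M)$ is minimal.*

Theorems B and C, together with [GG, N1] in dimensions 1 and 2, give:

**Corollary.** *Let $Z$ be h‑homogeneous. Let $M$ be a compact connected manifold modelled on $\mathbb R^n$ with $n\neq3$, or on $[0,1]^\kappa$ with $\kappa$ infinite. Then $\operatorname{Homeo}(Z\times M)$ is minimal.*

When $M$ is a point, this is the minimality statement of Theorem U. We use that statement in the proof of Theorem C only.

### Method

The outline of the proof of Theorem B is that of [N2]. In a strictly coarser topology, homeomorphisms supported near an arc are shown to be close to the identity. One then passes from arcs to larger sets until the Hausdorff property is contradicted.

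We carry out both stages without smooth structures. For the second stage we work in an abelian group of shears, where partitions of unity are available. In infinite dimensions we use that homeomorphisms changing only remote coordinates are small, a fact also exploited by Rosendal [R].

We use Keller's theorem that the Hilbert cube is homogeneous [Ke]. By taking products, every infinite cube is homogeneous. We also use Arens' theorem that the compact‑open topology is a group topology when the space is locally compact and locally connected [Ar].

## 2. Preliminaries

Put $J=[-1,1]$. All isotopies are ambient and start at the identity.

**Lemma 1.** *Let $D$ be a closed ball of finite dimension at least 2. Let $L\subset D$ be a compact set that misses a point of $\partial D$, and let $O\subset D$ be an open set that meets $\partial D$. Then some isotopy of $D$ carries $L$ into $O$.*

*Proof.* Choose distinct points $p\in\partial D\setminus L$ and $q\in O\cap\partial D$. Identify $D$ with the one‑point compactification of a closed half‑space so that $p=\infty$ and $q=0$. Now contract by dilations. ∎

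Until the end of Section 3, $M$ is as in Theorem B and $G$ is locally full. For open $U\subset M$, let $G(U)$ be the group of elements of $G$ whose support is a compact subset of $U$.

Define a compact homogeneous space $Y=K^\Lambda$ as follows.

- In the *finite case*, where the model is $\mathbb R^n$, let $K=\mathbb R/2\mathbb Z$ and $|\Lambda|=n-1\ge3$.
- In the *infinite case*, let $K=J$ and $|\Lambda|=\kappa$.

In both cases $K$ has its usual metric, and we regard $(-1,1)$ as a dense open subset of $K$.

A *chart* is an open set $E\subset M$, identified with $\mathbb R\times Y$, such that $G$ contains all homeomorphisms with compact support in $E$. The *level* of a point $(t,y)\in E$ is $t$.

**Lemma 2.** *Every point $x\in M$ is the origin $(0,0)$ of some chart.*

*Proof.* Since $\mathbb R\times Y$ is homogeneous, it suffices to find arbitrarily small open neighbourhoods of $x$ homeomorphic to it. In the finite case, $\mathbb R\times (S^1)^{n-1}$ embeds as an open subset of $\mathbb R^n$, by iterating the embedding $\mathbb R\times S^1\subset\mathbb R^2$.

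In the infinite case, homogeneity of $J^\kappa$ gives arbitrarily small open neighbourhoods of the form $\mathbb R^k\times J\times J^\kappa$, with $k\geq1$ and $x$ the origin. The open subset $(\mathbb R^k\times(-1,1])\setminus\{(0,1)\}$ of $\mathbb R^k\times J$ contains the origin. It is a closed half‑space minus a boundary point, so polar coordinates identify it with $\mathbb R\times J^k$. Its product with $J^\kappa$ is the required neighbourhood. ∎

**Lemma 3.** *Let $C\subset M$ be nonempty, open and connected.*

1. *The group $G(C)$ is nonabelian.*
2. *The $G(C)$‑orbit of every point of $C$ is dense in $C$.*
3. *The $G(C)$‑orbit of every pair of distinct points of $C$ is dense in $C\times C$.*

*Proof.* Let $z\in C$ be the origin of a chart. Choose a box
$$P=(-\eta,\eta)\times(-\eta,\eta)^F\times K^{\Lambda\setminus F}\subset C$$
with $F$ finite and $0<\eta<1$. For finite $F'\supset F$, consider the Euclidean box $(-\eta,\eta)\times(-\eta,\eta)^F\times(-1,1)^{F'\setminus F}$. Each of its compactly supported homeomorphisms, multiplied by the identity in the other coordinates, gives an element of $G(P)$. This proves (1), and shows that $G(P)z$ is dense in $P$.

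It follows that every closed $G(C)$‑invariant subset of $C$ is open. This proves (2).

The set $P\setminus\{z\}$ is connected, being a product of two nondegenerate connected spaces with one point removed. Hence $C\setminus\{z\}$ is connected for every $z\in C$. To prove (3), apply (2) in the complement of the second point to move the first point. Then apply it in the complement of the new first point to move the second. ∎

## 3. Proof of Theorem B

Suppose that $\tau$ is a Hausdorff group topology on $G$ strictly coarser than the compact‑open topology. Let $\mathcal N$ be the set of symmetric $\tau$‑neighbourhoods of $1$. We shall find a nontrivial element lying in every member of $\mathcal N$.

For $W\subset G$, call an open set $U\subset M$ **$W$‑small** if $G(U)\subset W$. Open subsets of $W$‑small sets are $W$‑small. If $U$ is $W$‑small and $g\in G$, then $gU$ is $gWg^{-1}$‑small.

Each $W\in\mathcal N$ contains a set $\{g\in G: gC_i\subset O_i \text{ for } i=1,\dots,r\}$, where $C_i$ is compact, $O_i$ is open and $C_i\subset O_i$. This has two consequences.

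**(S1)** Every point has a $W$‑small neighbourhood. Indeed, take a neighbourhood that, for each $i$, either lies in $O_i$ or misses $C_i$.

**(S2)** Given a chart, there are a finite set $F\subset\Lambda$ and $\varepsilon>0$ with the following property. If a homeomorphism is supported in $[-1,2]\times Y$, and changes the level and each coordinate in $F$ by at most $\varepsilon$, then it belongs to $W$. This follows from compactness of $[-1,2]\times Y$. We say that $(F,\varepsilon)$ *controls* $W$.

### 3.1. Moving points

Call $x\in M$ *bad* if it has a neighbourhood $O$ with the following property: for every $W\in\mathcal N$ and every neighbourhood $U$ of $x$, some connected $W$‑small open set meets $U$ and is not contained in $O$. The set of bad points is $G$‑invariant.

**Lemma 4.** *There is a bad point.*

*Proof.* Suppose that the action $(G,\tau)\times M\to M$ were continuous at every point $(1,x)$. For a compact set $C$ inside an open set $O$, compactness would give $W\in\mathcal N$ with $WC\subset O$. Then $\tau$ would be the compact‑open topology.

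So there are a point $x$ and a neighbourhood $O$ of $x$ such that $WU\not\subset O$ for all $W\in\mathcal N$ and all neighbourhoods $U$ of $x$.

Given $W$ and $U$, choose $W_1\in\mathcal N$ with $W_1^3\subset W$. Shrink $U$ so that it is open, connected and $W_1$‑small. Take noncommuting $f,f'\in G(U)$. Since $\tau$ is Hausdorff,
$$\{g\in W_1: gfg^{-1}\text{ does not commute with }f'\}$$
is a $\tau$‑neighbourhood of $1$. It therefore contains some $g$ with $gU\not\subset O$.

Homeomorphisms with disjoint supports commute, so $gU$ meets $U$. The set $gU$ is connected and $W$‑small. Hence $x$ is bad. ∎

Fix a chart $E=\mathbb R\times Y$ containing a bad point. By Lemma 3(2), bad points are dense in $E$.

**Lemma 5.** *Let $B\subset E$ be open and connected, let $z\in B$, and let $W\in\mathcal N$. Then $(W\cap G(B))z$ is dense in $B$.*

*Proof.* Let $R$ be the set of pairs $(a,b)\in B\times B$ with the following property: for every $W'\in\mathcal N$ and all neighbourhoods $U$ of $a$ and $V$ of $b$, some connected $W'$‑small open subset of $B$ meets both $U$ and $V$. The set $R$ is closed in $B\times B$ and $G(B)$‑invariant. We first show that it contains a pair of distinct points.

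Take a bad point $a\in B$, with $O$ as in the definition. Choose an open neighbourhood $P$ of $a$ with compact closure in $B\cap O$. Let $W'\in\mathcal N$, and let $U\subset P$ be a neighbourhood of $a$. There is a connected $W'$‑small open set $C\not\subset O$ that meets $U$.

Let $C'$ be a component of $C\cap B$ meeting $U$. It is open and $W'$‑small. We claim that it meets $\partial P$. Otherwise $C'\subset P$, so the closure of $C'$ in $C$ lies in $C\cap B$ and therefore equals $C'$. Then $C=C'\subset O$, a contradiction.

Choose $b_{W',U}\in C'\cap\partial P$. As $W'$ and $U$ shrink, these points form a net in the compact set $\partial P$. If $b$ is a cluster point of this net, then $(a,b)\in R$ and $b\ne a$. By Lemma 3(3), $R=B\times B$.

Now let $V\subset B$ be nonempty and open. Choose $W_1\in\mathcal N$ with $W_1^2\subset W$, and a connected $W_1$‑small open neighbourhood $U\subset B$ of $z$. Some connected $W_1$‑small open set $C\subset B$ meets both $U$ and $V$. By Lemma 3(2), an element of $G(U)$ moves $z$ into $U\cap C$, and an element of $G(C)$ moves the resulting point into $V\cap C$. Their product lies in $W\cap G(B)$. ∎

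### 3.2. Segments

Let $\mu:\mathbb R\to[0,1]$ be the continuous function that equals $1$ on $[0,1]$, vanishes outside $[-1,2]$, and is affine on $[-1,0]$ and on $[1,2]$.

**Lemma 6.** *For every $y\in Y$ and $W\in\mathcal N$, the segment $[0,1]\times\{y\}$ has a $W$‑small neighbourhood.*

*Proof.* The space $Y$ is homogeneous, and Lemma 5 does not depend on the coordinates in $E$. So we may change coordinates and assume that $y=0$.

Make the following choices, in this order.

- Take $W_1\in\mathcal N$ with $W_1^5\subset W$, and a $W_1$‑small neighbourhood $U$ of $(0,0)$.
- Take $(F,\varepsilon)$ controlling $W_1$, with $|F|\ge3$. In the finite case take $F=\Lambda$.
- Take $\delta>0$ with $2\delta<\min(\varepsilon,1)$, and put $D=(-\delta,\delta)^F\times K^{\Lambda\setminus F}$.
- Take an integer $m\ge4/\delta$, and $W_2\in\mathcal N$ with $W_2^m\subset W_1$.

*Step 1: an almost monotone path.* Call a path $\alpha=(a,b):[0,1]\to\mathbb R\times D$ *admissible* if $a(0)=0$ and
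$$a(s')\ge a(s)-\delta\qquad\text{whenever } s\le s'.$$
Its *height* is $\max a$.

*Claim.* If $\alpha$ is admissible of height $h>0$, then for some $g\in W_2$ the set $g(\alpha[0,1])$ contains an admissible path of height greater than $h+\delta/4$.

To prove this, stop $\alpha$ when it first reaches level $h$ and reparametrize, so that $a(s)<h=a(1)$ for $s<1$. Choose $s_0\in[0,1)$ with $a>h-\delta/2$ on $[s_0,1]$. Put $p=\max_{[0,s_0]}a$. Then $h-\delta/2<p<h$.

Apply Lemma 5 to $B=(p,h+\delta/2)\times D$. It gives $g\in W_2\cap G(B)$ such that $g\alpha(1)$ has level greater than $h+\delta/4$. On $[0,s_0]$, the path $g\alpha$ equals $\alpha$ and has level less than $h$. On $[s_0,1]$, its level lies in $(h-\delta/2,h+\delta/2)$. Hence $g\alpha$ is admissible, which proves the claim.

Start with a short path $s\mapsto(\rho s,0)$ in $U$, where $\rho>0$, and apply the claim $m$ times. We obtain $w\in W_2^m\subset W_1$ and an admissible path in $wU$ of height greater than $1$. Stop it when it first reaches level $1$, and call the result $\alpha=(a,b)$.

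The function $a^*(s)=\max_{[0,s]}a$ is continuous and nondecreasing, runs from $0$ to $1$, and satisfies $|a^*-a|\le\delta$. So $s\mapsto(1-\delta)a^*(s)+\delta s$ is a homeomorphism of $[0,1]$ within $2\delta$ of $a$. After reparametrizing by its inverse, we have
$$\alpha[0,1]\subset wU,\qquad b[0,1]\subset D,\qquad |a(s)-s|\le2\delta .$$

*Step 2: straightening.* By compactness, there are a finite $F'\supset F$ and $\eta>0$ such that $wU$ contains every point whose level and $F'$‑coordinates are within $\eta$ of those of some $\alpha(s)$. We may therefore replace $b$ by a piecewise linear path in
$$(-\delta,\delta)^F\times(-1,1)^{F'\setminus F}\times\{0\},$$
keeping the three properties displayed above. Since $|F'|\ge3$, putting its vertices in general position makes $b$ **injective**.

We now use two shears, as in Klee's trick [Kl]. For $|r|<1$, the formula $\psi_r(x)=x+r(1-|x|)$ on $[-1,1]$ defines a homeomorphism of $K$. It sends $0$ to $r$ and moves points by at most $|r|$. Extend $b$ to $\mathbb R$ by setting $b(t)=\mu(t)b(0)$ for $t\le0$ and $b(t)=\mu(t)b(1)$ for $t\ge1$. Put
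$$v_1(t,y)=\bigl(t,(\psi_{b_i(t)}(y_i))_{i\in\Lambda}\bigr).$$

Since $b$ is injective on $[0,1]$, Tietze's theorem gives a continuous $c:Y\to[-2\delta,2\delta]$ with $c(b(s))=a(s)-s$ for $s\in[0,1]$. Put
$$v_2(t,y)=(t+\mu(t)c(y),\,y).$$
This is a homeomorphism, because $\mu$ is 1‑Lipschitz and $2\delta<1$.

The homeomorphism $v=v_2v_1$ is supported in $[-1,2]\times Y$. It changes the level and the $F$‑coordinates by at most $2\delta$, so $v\in W_1$. For $s\in[0,1]$ we have $v(s,0)=(a(s),b(s))\in wU$. Thus $v^{-1}wU$ is a $W_1^5$‑small neighbourhood of the segment. ∎

### 3.3. An abelian group of shears

Define a flow on $\mathbb R$ by $\varphi_r(t)=t^{e^r}$ for $t\in[0,1]$, and $\varphi_r(t)=t$ otherwise. For $u\in C(Y,\mathbb R)$, put
$$f_u(t,y)=(\varphi_{u(y)}(t),\,y).$$
The support of $f_u$ lies in $[0,1]\times\operatorname{supp}u$, so $f_u\in G$. Also $f_{u+u'}=f_uf_{u'}$.

Call an open set $V\subset Y$ **$W$‑thin** if $f_u\in W$ whenever $\operatorname{supp}u\subset V$. It suffices to prove that
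$$Y\text{ is }W\text{-thin for every }W\in\mathcal N.\tag{$*$}$$
Indeed, the nontrivial element $f_u$ with $u\equiv1$ then lies in every $W\in\mathcal N$, which is impossible since $\tau$ is Hausdorff.

We use three rules.

**(T1)** *A union of $k$ $W$‑thin sets is $W^k$‑thin.*

Use a partition of unity to write $u$ as a sum of $k$ functions, one supported in each set.

**(T2)** *Every finite subset of $Y$ has a $W$‑thin neighbourhood, for every $W\in\mathcal N$.*

For one point, this follows from Lemma 6 and the tube lemma. For $k$ points, apply this to $W_1\in\mathcal N$ with $W_1^k\subset W$, and use (T1).

**(T3)** *Let $(F,\varepsilon)$ control $W\in\mathcal N$. Let $(\theta_s)_{s\in[0,1]}$ be an isotopy of $Y$ such that every $\theta_s$ changes each coordinate in $F$ by at most $\varepsilon$. If $V$ is $W$‑thin, then $\theta_1^{-1}V$ is $W^3$‑thin.*

The homeomorphism $\Theta(t,y)=(t,\theta_{\mu(t)}y)$ lies in $W$. Since $\mu=1$ on $[0,1]$, we have $\Theta f_u\Theta^{-1}=f_{u\circ\theta_1^{-1}}$. If $\operatorname{supp}u\subset\theta_1^{-1}V$, the right‑hand side lies in $W$, so $f_u\in W^3$.

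**Lemma 7.** *For every finite $A\subset\Lambda$ and every $W\in\mathcal N$, the set $K^A\times\{0\}\subset Y$ has a $W$‑thin neighbourhood.*

*Proof.* Choose $W_1\in\mathcal N$ with $W_1^{3\cdot2^{|A|}}\subset W$, and $(F,\varepsilon)$ controlling $W_1$.

Subdivide $K$ into an even number of closed arcs of length less than $\varepsilon/2$, and colour them alternately $0$ and $1$. Let $K_j$ be the union of the arcs of colour $j$. These arcs are pairwise disjoint. Form $S_j$ by choosing one point from each of them, taking the endpoint of $J$ if $K=J$ and the arc contains one.

The set $K_j$ can be carried into any neighbourhood of $S_j$ by an isotopy of $K$ that moves points by at most $\varepsilon$. To do so, shrink each arc towards its chosen point inside a slightly larger arc.

For $\sigma\in\{0,1\}^A$, put
$$L_\sigma=\prod_{i\in A}K_{\sigma(i)}\times\{0\},\qquad S_\sigma=\prod_{i\in A}S_{\sigma(i)}\times\{0\}.$$
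By (T2), the finite set $S_\sigma$ has a $W_1$‑thin neighbourhood. A product of isotopies of the kind just described carries $L_\sigma$ into it. By (T3), $L_\sigma$ has a $W_1^3$‑thin neighbourhood. The $2^{|A|}$ sets $L_\sigma$ cover $K^A\times\{0\}$, so (T1) finishes the proof. ∎

In the finite case, Lemma 7 with $A=\Lambda$ is $(*)$.

Consider the infinite case. Given $W\in\mathcal N$, choose $W_1\in\mathcal N$ with $W_1^6\subset W$, and $(F,\varepsilon)$ controlling $W_1$. By Lemma 7, $J^F\times\{0\}$ has a $W_1$‑thin neighbourhood. By compactness we may take it to be
$$V=J^F\times(-\eta,\eta)^A\times J^{\Lambda\setminus(F\cup A)},$$
where $0<\eta<1$ and $A$ is finite, nonempty and disjoint from $F$.

Pick $\lambda\notin F\cup A$, and let $Y_\pm=\{y\in Y:\pm y_\lambda\ge0\}$. In the ball $J^A\times J^{\{\lambda\}}$, each half $\{\pm y_\lambda\ge0\}$ misses a boundary point, and the open set $(-\eta,\eta)^A\times J$ meets the boundary. By Lemma 1, each of $Y_+$ and $Y_-$ is carried into $V$ by an isotopy of $Y$ that changes only the coordinates in $A\cup\{\lambda\}$.

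These isotopies do not change the coordinates in $F$. By (T3), both $Y_+$ and $Y_-$ have $W_1^3$‑thin neighbourhoods. By (T1), $Y$ is $W_1^6$‑thin. This proves $(*)$ and Theorem B. ∎

*Remark.* For $n=3$, the one step that fails is making $b$ injective in Lemma 6. We do not settle that case.

## 4. Proof of Theorem A

Let $G=\operatorname{Homeo}(J^\Lambda)$ with $\Lambda$ infinite. Minimality is a case of Theorem B. Let $N\ne\{1\}$ be a closed normal subgroup. We show that $N=G$, using the classical commutator argument (cf. [An]) and coordinate switching (cf. [W]). Write $[a,b]=aba^{-1}b^{-1}$.

*Step 1: two homeomorphisms whose supports do not together cover $J^\Lambda$ commute modulo $N$.*

Choose $g\in N$ and a nonempty open set $U$ with $gU\cap U=\emptyset$. If $a$ and $b$ are supported in $U$, then $[a,b]=[[a,g],b]\in N$. It remains to show that any proper closed set $L$ can be moved into $U$.

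Choose a finite nonempty $F\subset\Lambda$ and nonempty open sets $U_0,U_1\subset J^F$ whose cylinders lie in $U$ and in $J^\Lambda\setminus L$ respectively. Add one more coordinate. Lemma 1 gives a homeomorphism of $J^F\times J$ that moves the complement of $U_1\times J$ into $U_0\times J$. Its product with the identity moves $L$ into $U$.

*Step 2: $N$ contains all permutations of coordinates.*

Fix $A\subset\Lambda$ with $|A|=5$, and fix $\lambda\notin A$. Identify $J^A$ radially with the round ball. Then $SO(5)$ acts on $J^\Lambda$ through the $A$‑coordinates, and its subgroup $\operatorname{Alt}(A)$ acts by permuting them.

Let $(u_j)$ be a finite partition of unity on $J$ whose supports have diameter less than $1$. Any element $\exp\xi$ of $SO(5)$ is the product of the homeomorphisms that act on the $A$‑coordinates by $\exp(u_j(y_\lambda)\xi)$. By Step 1, any two such factors commute modulo $N$, even for different $\xi$. So the image of $SO(5)$ in $G/N$ is abelian. Hence the perfect group $\operatorname{Alt}(A)$ lies in $N$.

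Thus $N$ contains all 3‑cycles, and so all even finitary permutations. These are dense in the group of all permutations of coordinates, and $N$ is closed.

*Step 3: $N=G$.*

Let $h\in G$, and let $F\subset\Lambda$ be finite. Choose a partition $\Lambda=\Lambda_1\sqcup\Lambda_2$ and bijections $\beta_j:\Lambda\to\Lambda_j$, with $\beta_1$ the identity on $F$. They identify $J^\Lambda$ with $J^\Lambda\times J^\Lambda$. The interchange $s$ of the two factors lies in $N$ by Step 2. Hence
$$h_F:=h\times h^{-1}=[h\times\mathrm{id},\,s]\in N.$$

For $i\in F$ we have $h_F(y)_i=h(y\circ\beta_1)_i$, and $y\circ\beta_1$ agrees with $y$ on $F$. Since $h$ is uniformly continuous, $h_F\to h$ uniformly in each coordinate as $F$ increases. So $h\in N$. ∎

## 5. Proof of Theorem C

We may assume that $Z$ has more than one point. Then every nonempty clopen subset of $Z$ splits into two nonempty clopen sets. Put
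$$G=\operatorname{Homeo}(Z\times M),\qquad H=\operatorname{Homeo}(M),\qquad \Gamma=\operatorname{Homeo}(Z),\qquad N=C(Z,H).$$
The group $N$ has the topology of uniform convergence, and we identify $H$ with the constant functions in $N$.

Every element of $G$ permutes the components $\{z\}\times M$. This gives a continuous homomorphism $G\to\Gamma$ with the continuous section $\sigma\mapsto\sigma\times\mathrm{id}$. By the exponential law, its kernel is $N$. So $G$ is the topological semidirect product $N\rtimes\Gamma$, where $\sigma f\sigma^{-1}=f\circ\sigma^{-1}$.

Suppose that $H$ is not minimal, and let $H'$ be $H$ with a strictly coarser Hausdorff group topology. The inclusion $G\subset C(Z,H')\rtimes\Gamma$ induces a coarser Hausdorff group topology on $G$. It is strictly coarser on the constants, so $G$ is not minimal.

Now suppose that $H$ is minimal. Let $\tau$ be a coarser Hausdorff group topology on $G$, and let $\mathcal N$ be the set of its symmetric neighbourhoods of $1$. By minimality, $\tau$ induces the original topology on $H$.

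For a finite partition $\gamma$ of a clopen set $P\subset Z$ into nonempty clopen pieces, let $\Gamma_\gamma$ consist of the elements of $\Gamma$ that preserve each piece and are the identity off $P$. For every nonempty clopen $P$, each $W\in\mathcal N$ contains such a subgroup.

*Step 1. Let $P$ be a nonempty proper clopen subset of $Z$, and let $V$ be a neighbourhood of $1$ in $H$. There is $W'\in\mathcal N$ such that every $f\in N\cap W'$ equal to $1$ off $P$ takes all its values in $V$.*

Choose $W\in\mathcal N$ with $W^{14}\cap H\subset V$. Choose a partition $\gamma=\{U_1,\dots,U_k\}$ of $Z$ with $\Gamma_\gamma\subset W$. By h‑homogeneity there are $\sigma_j\in\Gamma$ with $\sigma_jP\subsetneq U_j$. Choose $W'\in\mathcal N$ so that
$$\tilde f:=\prod_{j=1}^k\sigma_jf\sigma_j^{-1}\in W\qquad\text{for all }f\in W'.$$

Let $f$ be as in the statement, let $z\in P$, and put $h=f(z)$. The function $\tilde f$ equals $h$ at $\sigma_jz$, and equals $1$ on $D_j=U_j\setminus\sigma_jP$. For each $j$, redefine it to be $h$ on a clopen neighbourhood $C_j\subset\sigma_jP$ of $\sigma_jz$. Call the result $\hat f$. If the $C_j$ are small enough, then $\hat f\tilde f^{-1}$ is uniformly so close to $1$ that it lies in $W$. Then $\hat f\in W^2$.

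Split $D_j=D_j'\sqcup D_j''$ into nonempty clopen sets. Take $\sigma\in\Gamma_\gamma$ that maps each $C_j$ onto $C_j\cup D_j'$, maps each $D_j$ onto $D_j''$, and is the identity elsewhere. Then $e=\sigma\hat f\sigma^{-1}\hat f^{-1}$ lies in $W^6$. It equals $h$ on $\bigcup_jD_j'$ and $1$ elsewhere.

Take $\rho\in\Gamma_\gamma$ that interchanges $D_j'$ and $U_j\setminus D_j'$ for every $j$. Then $e\cdot\rho e\rho^{-1}$ is the constant function $h$, and it lies in $W^{14}$. So $h\in V$.

*Step 2. Let $P$ and $V$ be as in Step 1, with $V$ closed. There is $W''\in\mathcal N$ such that $f(z)f(z')^{-1}\in V$ for all $f\in N\cap W''$ and all $z,z'\in P$.*

Take $W'$ from Step 1, and $W\in\mathcal N$ with $W^4\subset W'$. Take a partition $\gamma$ of $P$ with $\Gamma_\gamma\subset W$. Let $\Sigma\subset\Gamma$ be a finite set of homeomorphisms supported in $P$ that realize all permutations of the pieces of $\gamma$. Choose $W''\in\mathcal N$ with $W''\subset W$ and $\sigma W''\sigma^{-1}\subset W$ for all $\sigma\in\Sigma$.

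Let $f\in N\cap W''$ and $\rho\in\Gamma_\gamma\Sigma$. The function $\rho f\rho^{-1}f^{-1}$ lies in $W^4$ and equals $1$ off $P$. By Step 1, its value $f(z)f(\rho z)^{-1}$ at $\rho z$ lies in $V$. For $z\in P$, the points $\rho z$ are dense in $P$, by h‑homogeneity. Since $V$ is closed, the assertion follows.

*Step 3. The topology $\tau$ induces the original topology on $N$.*

Let $(f_i)$ be a net in $N$ with $f_i\to1$ in $\tau$, and fix $z_0\in Z$. Three sets of the form $P\times P$, with $P$ a proper clopen set, cover $Z\times Z$. So Step 2 shows that $f_i\cdot f_i(z_0)^{-1}\to1$ uniformly, and hence in $\tau$. The constants $f_i(z_0)$ therefore tend to $1$ in $\tau$, and hence in $H$. Thus $f_i\to1$ uniformly.

*Step 4. The subgroup $N$ is $\tau$‑closed.*

This is clear if $H$ is trivial, so let $1\ne h\in H$. If $N$ is not closed, its closure is a larger subgroup and so contains some $\sigma\in\Gamma\setminus\{1\}$. Take a net $f_i\to\sigma$ with $f_i\in N$.

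Choose a nonempty clopen $U$ with $\sigma U\cap U=\emptyset$. Let $e\in N$ equal $h$ on $U$ and $1$ elsewhere. Then $f_ief_i^{-1}\to\sigma e\sigma^{-1}$ in $\tau$, and hence uniformly by Step 3. But on $\sigma U$ every term equals $1$, while the limit equals $h$. This is a contradiction.

*Conclusion.* By Step 4, the quotient of $\tau$ on $G/N=\Gamma$ is a Hausdorff group topology coarser than the original one. By Theorem U, it is the original topology.

Suppose that $f_i\sigma_i\to1$ in $\tau$, with $f_i\in N$ and $\sigma_i\in\Gamma$. Then $\sigma_i\to1$ in $\Gamma$, and hence in $\tau$. So $f_i\to1$ in $\tau$, and hence uniformly by Step 3. Thus $f_i\sigma_i\to1$ in the compact‑open topology, and $G$ is minimal. ∎
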